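\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\vec}{\overline}
\newcommand{\vt}{\vec\omega}
\newcommand{\va}{\vec\alpha}
\newcommand{\BOX}{\textup{\textsc{Box}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of O'Bryant's bound for sets \\ without long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrend (1946) and Rankin (1961) constructed large subsets of $\{1,\dots,N\}$ with no $k$-term arithmetic progression. In 2008, building on work of Elkin and of Green \& Wolf for $k=3$, O'Bryant obtained such sets of size
\[\gg N\,2^{-n2^{(n-1)/2}\sqrt[n]{\log N}}\,\sqrt[2n]{\log N},\qquad n=\lceil\log k\rceil,\quad \log=\log_2,\]
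as a special case of a theorem on polynomial progressions. We give a short proof of that theorem. We compose $n-1$ functions of a real variable, each a multiple of the squared distance from a point moving along a line to the integer lattice, and keep integers on which the composition is nearly constant. The only tools are finite differences, a union bound, Chebyshev's inequality and averaging.
\end{abstract}

Let $r_k(N)$ be the size of a largest subset of $[N]=\{1,\dots,N\}$ with no $k$-term arithmetic progression, and write $\log$ for $\log_2$. The classical lower bound, with $n=\lceil\log k\rceil$, is
\[\frac{r_k(N)}{N}\geq 2^{-(n2^{(n-1)/2}+o(1))\sqrt[n]{\log N}}.\]
It is due to Behrend~\cite{Behrend} for $k=3$ and to Rankin~\cite{Rankin} in general; see also {\L}aba \& Lacey~\cite{LabaLacey}. Elkin~\cite{Elkin} sharpened the lower-order factor for $k=3$, and Green \& Wolf~\cite{GreenWolf} gave a brief proof of his result. O'Bryant~\cite{OBryant} then extended the improvement to every $k$, and made the constant explicit for $k=3$.

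\begin{corollary}[O'Bryant]\label{cor}
Let $k\geq3$ and $n=\lceil\log k\rceil$. For some $C=C(k)>0$ and all $N\geq1$,
\[\frac{r_k(N)}{N}\geq C\,\frac{\sqrt[2n]{\log N}}{2^{n2^{(n-1)/2}\sqrt[n]{\log N}}}.\]
Moreover, as $N\to\infty$,
\[\frac{r_3(N)}{N}\geq\left(\frac{\sqrt{360}}{e\pi^{3/2}}-o(1)\right)\frac{\sqrt[4]{2\log N}}{2^{2\sqrt{2\log N}}}.\]
\end{corollary}

For $k=3$, and hence for $k=4$, the constant $2\sqrt2$ in the exponent has since been lowered by Elsholtz, Hunter, Proske \& Sauermann~\cite{EHPS} and by Elsholtz \& Roth~\cite{ElsholtzRoth}, using more elaborate constructions. For upper bounds, see Kelley \& Meka~\cite{KelleyMeka} and Raghavan~\cite{Raghavan} when $k=3$, Green \& Tao~\cite{GreenTao} when $k=4$, and Leng, Sah \& Sawhney~\cite{LSS} when $k\geq5$. The preprint~\cite{OpenAI} announces quasipolynomial bounds for all $k$.

The first part of Corollary~\ref{cor} is the case $D=1$ of a statement about polynomials. Following~\cite{OBryant}, call $Q(1),\dots,Q(k)$ a \emph{$k$-term $D$-progression} if $Q$ is a polynomial with $1\leq\deg Q\leq D$. Terms may repeat. Write $r_{k,D}(N)$ for the size of a largest subset of $[N]$ in which no such progression lies. The main theorem of~\cite{OBryant} is the following.

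\begin{theorem}[O'Bryant]\label{thm:main}
Let $k,D$ be positive integers with $k>2D$, and let $n=\lceil\log(k/D)\rceil$. For some $C=C(k,D)>0$ and all $N\geq1$,
\[\frac{r_{k,D}(N)}{N}\geq C\,\frac{\sqrt[2n]{\log N}}{2^{n2^{(n-1)/2}D^{(n-1)/n}\sqrt[n]{\log N}}}.\]
\end{theorem}

The hypothesis $k>2D$, that is $n\geq2$, is implicit in~\cite{OBryant}, where the induction starts at $n=2$. It cannot simply be dropped, since $r_{2,1}(N)=1$. In Section~\ref{sec:further} we show exactly when the inequality holds for $n=1$.

Our contribution is a simpler proof, and to describe it we recall the earlier ones. Behrend replaces an integer by its vector of digits and fixes the squared length of that vector. Rankin observed that squared length turns a polynomial progression of degree $m$ into one of degree $2m$. A set of integers with no $2D$-progression can therefore serve as the list of permitted squared lengths for a set with no $D$-progression. Hambardzumyan, Pitassi, Sherif, Shirley \& Shraibman~\cite{HPSSS} run this recursion forwards, as a chain of reductions between integers and digit vectors.

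Elkin's gain comes from thickening Behrend's sphere to an annulus. Green \& Wolf obtain it by mapping $[N]$ into a torus by a random map $a\mapsto a\vt+\va$, using the concentration of the norm in a cube and the small volume of a Euclidean ball, and deleting the few progressions that remain.

Squared lengths on the torus are not integers, and this makes the two ideas awkward to combine. O'Bryant uses a family of thin concentric annuli, indexed by a progression-free set of integers. He bounds their volume with the Berry--Esseen theorem, shows that a progression must stay in one annulus, bounds its leading coefficient with Vandermonde determinants, counts the possible types of progression, and deletes a point for each type that occurs.

We never return to the integers. What matters about an integer progression is that its top difference has absolute value at least $1$. This property makes sense for real sequences, and a rescaled squared length preserves it, by an exact identity (Lemma~\ref{lem:double}). So the output of one step can be fed directly into the next. The values are squeezed into ever shorter intervals, until there is no room for such a sequence. The family of annuli, the Berry--Esseen theorem, the determinants, the types, the deletion and the separate base case all disappear. The one added cost is that $\vt$ must work for real differences as well as integer ones, which is handled by the grid in Lemma~\ref{lem:line}.

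Besides Rankin's degree doubling and the Green--Wolf framework, we borrow two devices. The box of side $2^{-D}$, and its use to lift a progression and its top difference from the torus, come from Lemma~2 of~\cite{OBryant}. Choosing $\vt$ in advance by a union bound, so that nothing need be deleted, is done for $k=3$ and integer differences at the end of Section~3 of~\cite{EHPS}.

\section{Notation}

Constants implied by $\ll$ and $\gg$ depend only on $k$ and $D$. For $\vec x\in\RR^d$, let $\|\vec x\|$ be the Euclidean norm, let $\langle\vec x\rangle$ be the point of $[-\frac12,\frac12)^d$ congruent to $\vec x$ modulo $\ZZ^d$, and let $\dist(\vec x)=\|\langle\vec x\rangle\|$ be the distance from $\vec x$ to $\ZZ^d$. Put $\BOX_D=(-2^{-D-1},2^{-D-1})^d$.

For a sequence $y=(y_1,\dots,y_k)$ of numbers or vectors, $\Delta y$ is the sequence of differences $y_{j+1}-y_j$. Let $1\leq m<k$. Then $\Delta^my$ is the constant $b$ if and only if $y_j$ equals $bj^m/m!$ plus a polynomial in $j$ of degree less than $m$. Every term of $\Delta^my$ is an integer combination of the $y_j$, whose positive coefficients total $2^{m-1}$ and whose negative coefficients total $-2^{m-1}$. For real $y$, each term therefore satisfies
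\begin{equation}\label{eq:diff}
|\Delta^my|\leq2^{m-1}\Big(\max_jy_j-\min_jy_j\Big).
\end{equation}

For $1\leq m<k$, call a real sequence $y_1,\dots,y_k$ \emph{$m$-steep} if $\Delta^my$ is a constant of absolute value at least $1$. If $D<k$, then a $k$-term $D$-progression of integers is $m$-steep, where $m\leq D$ is its degree, because its $m$-th difference is a nonzero integer.

\section{Lemmas}

\begin{lemma}[Some line keeps away from the lattice]\label{lem:line}
Let $d\geq2$ be an integer, let $B\geq1$, and put $\eta=B^{-1/(d-1)}/400$. There is $\vt\in\RR^d$ such that $\dist(b\vt)\geq\eta\sqrt d$ for every real $b$ with $1\leq|b|\leq B$.
\end{lemma}

\begin{proof}
A ball of radius $r\sqrt d$ has volume at most
\[\int_{\RR^d}e^{d/2-\|\vec x\|^2/(2r^2)}\,\mathrm d\vec x=(2\pi er^2)^{d/2}<(5r)^d.\]
Choose $\vt$ uniformly from $[0,1]^d$. For $b\geq1$, the coordinates of $\langle b\vt\rangle$ are independent, each with density at most $\lceil b\rceil/b\leq2$. So the event $\dist(b\vt)<2\eta\sqrt d$ has probability less than $(20\eta)^d$.

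The grid $1,1+\eta,1+2\eta,\dots$ has at most $B/\eta$ points in $[1,B]$, and $(B/\eta)(20\eta)^d=20^{2-d}\leq1$. Hence some $\vt$ has $\dist(b\vt)\geq2\eta\sqrt d$ at all of these points. Every $b\in[1,B]$ is within $\eta$ of one of them, and changing $b$ by at most $\eta$ moves $b\vt$ by at most $\eta\sqrt d$. Negative $b$ follow by symmetry.
\end{proof}

\begin{lemma}[Squared length doubles the degree]\label{lem:double}
Let $1\leq m\leq D<k/2$ and $\vt,\va\in\RR^d$. Suppose that $y_1,\dots,y_k$ are real, that $\Delta^my$ is the constant $b$, and that the points $\vec x_j=\langle y_j\vt+\va\rangle$ all lie in $\BOX_D$. Then
\[\Delta^{2m}\big(\|\vec x_j\|^2\big)\quad\text{is the constant}\quad\binom{2m}{m}\dist(b\vt)^2.\]
\end{lemma}

\begin{proof}
Every term of $\Delta^m(\vec x_j)$ is congruent to $b\vt$ modulo $\ZZ^d$. By~\eqref{eq:diff}, its coordinates have absolute value less than $2^{m-1}2^{-D}\leq\frac12$, so it equals $\langle b\vt\rangle$. Thus $\vec x_j=\langle b\vt\rangle j^m/m!+\cdots$, and so $\|\vec x_j\|^2=\dist(b\vt)^2j^{2m}/m!^2+\cdots$, where the dots stand for lower powers of $j$.
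\end{proof}

\section{The inductive step}

The next proposition shortens the range of a function and keeps steep sequences steep.

\begin{proposition}[Inductive step]\label{prop:step}
Let $k>2D$, and let $M,s\geq1$ be real. Let $F$ map a finite set $A$ into an interval of length $M$. Then there are a subset $A'\subseteq A$ and a function $F'\colon A'\to\RR$ such that
\begin{enumerate}
\item[(i)] $|A'|\gg2^{-Ds}|A|$;
\item[(ii)] $F'$ maps $A'$ into an interval of length $M^{2/s}/\sqrt s$;
\item[(iii)] if $a_1,\dots,a_k\in A'$ and $(F(a_j))$ is $m$-steep with $m\leq D$, then $(F'(a_j))$ is $2m$-steep.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\eta$ and $\vt$ from Lemma~\ref{lem:line}, with $d=\lceil s\rceil+1$ and $B=2^DM$.

For $\vec x$ uniform in $\BOX_D$, the quantity $\|\vec x\|^2$ is a sum of $d$ independent variables with values in $[0,\frac12]$, so its variance is at most $d/4$. Let $S$ be the part of $\BOX_D$ on which $\|\vec x\|^2$ is within $\sqrt d$ of its mean. By Chebyshev's inequality, $\vol S\geq\frac34\,2^{-Dd}\gg2^{-Ds}$. Define
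\[\vec x(a)=\langle F(a)\,\vt+\va\rangle,\qquad F'(a)=\frac{\|\vec x(a)\|^2}{\eta^2d}.\]
If $\va$ is uniform in $[0,1]^d$, then each $\vec x(a)$ lies in $S$ with probability $\vol S$. We may therefore fix $\va$ so that $\vec x(a)\in S$ for at least $|A|\vol S$ elements $a$. On these elements, $F'$ takes values in an interval of length
\[\frac{2}{\eta^2\sqrt d}=\frac{2\cdot400^2\,(2^DM)^{2/\lceil s\rceil}}{\sqrt d}\leq K\,\frac{M^{2/s}}{\sqrt s},\qquad K=2\cdot400^2\cdot4^D.\]
Cut this interval into $K$ equal parts, and let $A'$ consist of those of these elements whose values lie in the most popular part. This gives (i) and (ii).

In (iii), the constant $b=\Delta^m(F(a_j))$ satisfies $1\leq|b|\leq B$, by steepness and~\eqref{eq:diff}. By Lemmas~\ref{lem:double} and~\ref{lem:line}, $\Delta^{2m}(F'(a_j))$ is the constant
\[\binom{2m}{m}\frac{\dist(b\vt)^2}{\eta^2d}\geq1.\qedhere\]
\end{proof}

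\section{Proof of Theorem~\ref{thm:main}}

We have $n\geq2$ and $k>2^{n-1}D$. Put
\[t=2^{(n-1)/2}D^{(n-1)/n}\sqrt[n]{\log N},\qquad\text{so that}\qquad t^n=(\log N)\prod_{i=1}^{n-1}(2^iD).\]
We must show that $r_{k,D}(N)\gg\sqrt t\,2^{-nt}N$. Since $r_{k,D}(N)\geq1$, we may assume that $N$ is large enough to make $t\geq k$. Set $M_0=N$, and for $1\leq i\leq n-1$ set
\[s_i=\frac{t}{2^{i-1}D}\geq\frac tk\geq1,\qquad M_i=M_{i-1}^{2/s_i}.\]
Then $\log M_{n-1}=(\log N)\prod_{i=1}^{n-1}(2^iD/t)=t$.

Start with the identity function on $[N]$ and apply Proposition~\ref{prop:step} $n-1$ times, the $i$-th time with $(2^{i-1}D,M_{i-1},s_i)$ in place of $(D,M,s)$. The $i$-th application keeps a proportion $\gg2^{-t}$ of the set, and leaves the values in an interval of length $M_i/\sqrt{s_i}\leq M_i$, as the next application requires. We end with a set $A\subseteq[N]$ of size $\gg2^{-(n-1)t}N$, and a function $F$ that maps $A$ into an interval of length $2^t\sqrt{k/t}$. By (iii), $F$ takes every $k$-term $D$-progression in $A$ to an $m$-steep sequence, for some $m\leq2^{n-1}D<k$.

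Cut this last interval into $\ll2^t/\sqrt t$ parts of length at most $2^{-k}$. By~\eqref{eq:diff}, no part contains an $m$-steep sequence. So the preimage in $A$ of each part is free of $k$-term $D$-progressions, and the largest preimage has size $\gg\sqrt t\,2^{-nt}N$. \qed

\subsection{The constant in Corollary~\ref{cor}}

The explicit constant for $r_3$ is not part of Theorem~\ref{thm:main}. It comes from doing a single step with sharp estimates, using Stirling's formula and the classical central limit theorem.

Let $u=\sqrt{2\log N}$ and $d=\lceil u\rceil$, and let $R$ be the radius of a ball of volume $1/N$ in $\RR^d$. Then
\[R^2=\frac{\Gamma(d/2+1)^{2/d}}{\pi N^{2/d}}\sim\frac{d}{2\pi e}\,N^{-2/d}\to0.\]
If $\vt$ is uniform in $[0,1]^d$ and $b$ is a nonzero integer, then $\langle b\vt\rangle$ is uniform. By the union bound, some $\vt$ has $\dist(b\vt)\geq R$ for all integers $1\leq b<N$.

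Let $I$ be a half-open interval of length $R^2$, and let $S=\{\vec x\in\BOX_1:\|\vec x\|^2\in I\}$. For every $\va$, the set $\{a\in[N]:\langle a\vt+\va\rangle\in S\}$ has no 3-term arithmetic progression: along one, the second difference of the squared lengths would be at least $2R^2$ by Lemma~\ref{lem:double}, and less than $2R^2$ by~\eqref{eq:diff}. Averaging over $\va$ gives $r_3(N)/N\geq\vol S$.

On $\BOX_1$ the variance of $\|\vec x\|^2$ is $\sigma^2=d/2880$. Fix $\lambda>0$. By the central limit theorem, $\|\vec x\|^2$ is within $\lambda\sigma$ of its mean with probability at least $2\lambda e^{-\lambda^2/2}/\sqrt{2\pi}-o(1)$. This range is covered by $(1+o(1))2\lambda\sigma/R^2$ intervals $I$, and the best of them has
\[\vol S\geq\big(e^{-\lambda^2/2}-o(1)\big)\frac{2^{-d}R^2}{\sigma\sqrt{2\pi}}
=\big(e^{-\lambda^2/2}-o(1)\big)\frac{\sqrt{360}}{e\pi^{3/2}}\,\sqrt d\;2^{-d-u^2/d}.\]
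Here $\sqrt d\geq\sqrt[4]{2\log N}$ and $d+u^2/d=2u+(d-u)^2/d=2u+o(1)$. Since $\lambda$ can be arbitrarily small, the corollary follows. \qed

\section{Further Thoughts}\label{sec:further}

If $2\leq k\leq D$, every nonconstant sequence of length $k$ is a $D$-progression, and $r_{k,D}(N)=1$. This leaves the range $D<k\leq2D$, where $n=1$ and the inequality of Theorem~\ref{thm:main} would read $r_{k,D}(N)\gg\sqrt{\log N}$. It holds if and only if no $k$-term $D$-progression consists of zeros and ones.

If there is such a progression, for example $0,1,1,0$ when $(k,D)=(4,2)$, then every two-element set contains an affine image of it, so again $r_{k,D}(N)=1$. Suppose there is none, and let $A\subseteq[N]$ be a maximal progression-free set. Each $x\in[N]\setminus A$ belongs to a progression in $A\cup\{x\}$. Replacing every occurrence of $x$ by a star gives a word of length $k$ over $A\cup\{*\}$ in which some, but not all, letters are stars. If $x\neq x'$ gave the same word, then the difference of their progressions, divided by $x-x'$, would be a $D$-progression of zeros and ones. Hence $N\leq|A|+(|A|+1)^k$, and $r_{k,D}(N)\gg N^{1/k}\gg\sqrt{\log N}$.

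The box enters the main term of Theorem~\ref{thm:main} through its volume, $2^{-D}$ per dimension. It would be interesting to know whether the larger building blocks of~\cite{EHPS,ElsholtzRoth} have analogues that can replace it in Proposition~\ref{prop:step}.

\end{document}
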